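\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}

\def\C{{\mathbb C}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cG{{\mathcal G}}

\begin{document}
\thispagestyle{empty}
\title{Cyclic quadrilaterals and saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Greene and Lobb that a smooth Jordan curve passes through the vertices of a directly similar copy of any given cyclic quadrilateral.
A passage to polar coordinates replaces Lagrangian surgery and the Polterovich--Viterbo theorem by a finite-dimensional saddle point argument.
\end{abstract}

\maketitle

Call a quadrilateral {\em cyclic} when its four vertices lie on a circle, and say that it {\em inscribes} in a curve $\gamma \subset \C$ when some map $z \mapsto a+bz$ with $b \ne 0$ sends all four into $\gamma$.
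This note gives a new proof of the following result of Greene and Lobb \cite{GLcyclic}, which settled \cite[Conjecture~9]{matschke}:

\begin{thm*}
If $\gamma \subset \C$ is a smooth Jordan curve and $Q$ is a cyclic quadrilateral, then $Q$ inscribes in $\gamma$.
\end{thm*}

\noindent
Beyond calculus, we use only Fourier series, the Arzel\`a--Ascoli theorem, the Brouwer degree, and the classical fact that $\gamma$ is smoothly isotopic to a circle.

\begin{proof}
The inscriptions of $Q$ in $\gamma$ are the points at which two tori in $\C^2$ meet away from a complex line $\Delta$ (Lemma~\ref{lem:tori}).
Each torus is the image, under a Hamiltonian flow, of the corresponding torus for the unit circle (Lemma~\ref{lem:flow}).
We cut off the two flows so that they coincide near $\Delta$, and we show that it suffices to find an intersection point off $\Delta$ after doing so (Lemma~\ref{lem:cutoff}).
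Next we take polar coordinates about $\Delta$ and allow the squared distance from $\Delta$ to become negative.
This turns the two tori into Hamiltonian deformations of two planes, periodic in the polar angle, and it creates no new intersection points (Lemma~\ref{lem:extend}).
By the Proposition at the end of the note, two such deformations always meet.
Hence $Q$ inscribes in $\gamma$.
\end{proof}

The two tori are those of Greene and Lobb \cite{GLcyclic}.
Their proof uses Po\'zniak's normal form \cite{pozniak} to surger away the circle along which the tori meet in $\Delta$, computes the Maslov class of the resulting immersed torus, and concludes by the theorem of Polterovich and Viterbo on Maslov classes of embedded Lagrangian tori \cite{polterovich,viterbo}.
Related arguments for rectangles and isosceles trapezoids rest on the non-existence of Lagrangian Klein bottles in $\C^2$ \cite{GLrect}, on Floer homology \cite{barber,gao,GLfloer}, or on microlocal sheaves \cite{asanoike}.
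We need none of these tools.
The idea of working in the complement of $\Delta$ comes from the Jordan Floer homology of \cite{GLfloer}.
What we add is the extension of that complement in Lemmas~\ref{lem:cutoff} and~\ref{lem:extend}.
It reduces the Theorem to an easy case of the Arnold conjecture for cotangent bundles \cite{chaperon,hofer}, which we prove in full.

\medskip
\noindent
{\bf Two tori.}
The diagonals of $Q$ cross at a point, and by the intersecting chords theorem the two pieces of either diagonal have the same product of lengths.
After an orientation-preserving similarity, the vertices of $Q$ are therefore
\[
\lambda, \quad \mu e^{i\phi}, \quad -1/\lambda, \quad -e^{i\phi}/\mu, \qquad \text{where } \lambda,\mu>0 \text{ and } 0<\phi<\pi.
\]
Set
\[
T^\lambda(\gamma)=\{(a,b)\in\C^2 : a+\lambda b\in\gamma,\ a-b/\lambda\in\gamma\}, \qquad R(a,b)=(a,e^{i\phi}b), \qquad \Delta=\C\times\{0\}.
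\]
Here and below, anything defined or proved for $\lambda$ applies equally to $\mu$.

\begin{lem}
\label{lem:tori}
The quadrilateral $Q$ inscribes in $\gamma$ if and only if $R(T^\lambda(\gamma))$ meets $T^\mu(\gamma)$ off $\Delta$.
\end{lem}

\begin{proof}
The map $z\mapsto a+bz$ sends the first and third vertices into $\gamma$ exactly when $(a,b)\in T^\lambda(\gamma)$, and the other two exactly when $R(a,b)\in T^\mu(\gamma)$.
\end{proof}

We give $\C$ and $\C^2$ their Euclidean inner products and standard symplectic forms $\omega$.
A {\em Hamiltonian} is a real function $H_t$ depending on a time $t\in[0,1]$, and its {\em trajectories} are the solutions of $\dot u=i\nabla H_t(u)$.
Dilate $\gamma$ so that it encloses the same area as the unit circle $S^1$.

\begin{lem}
\label{lem:flow}
There is a smooth, compactly supported Hamiltonian $H_t$ on $\C$ such that, for every $\lambda>0$, the time-one map of
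\[
K^\lambda_t(a,b)=\frac{H_t(a+\lambda b)+\lambda^2H_t(a-b/\lambda)}{1+\lambda^2}
\]
carries $T^\lambda(S^1)$ to $T^\lambda(\gamma)$.
\end{lem}

\begin{proof}
Choose a smooth family of embeddings $c_t:S^1\to\C$ with $c_0(S^1)=S^1$ and $c_1(S^1)=\gamma$, and dilate them so that they all enclose area $\pi$.\footnote{For example, translate $\gamma$ so that it surrounds $0$, and take a Riemann map $f$ onto its interior with $f(0)=0$. It extends to a smooth embedding of the closed disk \cite[Theorems~3.5 and~3.6]{pommerenke}, so we may dilate the maps $z \mapsto f(tz)/t$.}
The integral of the 1-form $\omega(\dot c_t,dc_t)$ over $S^1$ is the rate of change of the enclosed area, which is zero.
So this form equals $-d(H_t\circ c_t)$ for a function $H_t$ on $c_t(S^1)$, and we extend $H$ smoothly to $[0,1]\times\C$ with compact support.
Then $i\nabla H_t$ and $\dot c_t$ have the same component normal to $c_t(S^1)$, so the time-one map of $H$ carries $S^1$ to $\gamma$.

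Put $z=a+\lambda b$ and $z'=a-b/\lambda$.
A trajectory of $K^\lambda$ satisfies
\[
\dot a=i\,\frac{\nabla H_t(z)+\lambda^2\nabla H_t(z')}{1+\lambda^2}, \qquad
\dot b=i\lambda\,\frac{\nabla H_t(z)-\nabla H_t(z')}{1+\lambda^2}.
\]
Hence $\dot z=i\nabla H_t(z)$ and $\dot z'=i\nabla H_t(z')$, and the claim follows.
\end{proof}

\noindent
{\bf Cutting off the flows.}
Write $K^\lambda_t(a,b)=H_t(a)+E^\lambda_t(a,b)$, and let $A_t(a)$ denote the Hessian of $H_t$ at $a$, a real linear map of $\C$.
Taylor's theorem gives, uniformly on $[0,1]\times\C^2$,
\[
E^\lambda=O(|b|^2), \qquad \nabla_aE^\lambda=O(|b|^2), \qquad \nabla_bE^\lambda=O(|b|), \qquad \nabla_bE^\lambda=A_t(a)b+O(|b|^2).
\]
The important point is that the leading term $A_t(a)b$ does not depend on $\lambda$.

Fix a smooth, compactly supported function $\chi:\bR\to[0,1]$ equal to $1$ on $[-1,1]$.
For each integer $n\ge1$, define
\[
\chi_n(b)=\chi\big(\tfrac1n\log|b|\big) \quad\text{and}\quad K^\lambda_{n,t}(a,b)=H_t(a)+\chi_n(b)\,E^\lambda_t(a,b),
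\]
with $\chi_n(0)=0$.
Since $|b|\,|\nabla\chi_n(b)|=O(1/n)$, the trajectories of $K^\lambda_n$ satisfy
\begin{equation}
\label{eq:ode}
\dot a=i\nabla H_t(a)+O(|b|^2), \qquad
\dot b=i\chi_n(b)A_t(a)b+O\big(|b|^2+|b|/n\big), \qquad
|\dot b|\le C|b|,
\end{equation}
with all constants independent of $n$.
Let $T^\lambda_n$ denote the image of $T^\lambda(S^1)$ under the time-one map of $K^\lambda_n$.

\begin{lem}
\label{lem:cutoff}
If $R(T^\lambda_n)$ meets $T^\mu_n$ off $\Delta$ for every $n$, then $R(T^\lambda(\gamma))$ meets $T^\mu(\gamma)$ off $\Delta$.
\end{lem}

\begin{proof}
The hypothesis provides trajectories $(a_n,b_n)$ of $K^\lambda_n$ and $(\tilde a_n,\tilde b_n)$ of $K^\mu_n$, starting on $T^\lambda(S^1)$ and $T^\mu(S^1)$ respectively, such that
\[
\tilde a_n(1)=a_n(1) \quad\text{and}\quad \tilde b_n(1)=e^{i\phi}b_n(1)\ne0.
\]
Set $\epsilon_n=|b_n(1)|$.
By the last estimate in \eqref{eq:ode}, both $\log|b_n(t)|$ and $\log|\tilde b_n(t)|$ stay within $C$ of $\log\epsilon_n$.
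In particular, the sequence $\epsilon_n$ is bounded.
If it does not tend to $0$, then $|\log\epsilon_n|+C<n$ for some $n$.
For this $n$ we have $\chi_n=1$ near both trajectories, so they are trajectories of $K^\lambda$ and $K^\mu$, and Lemma~\ref{lem:flow} completes the proof.

Suppose instead that $\epsilon_n\to0$.
Pass to a subsequence along which $\chi(\frac1n\log\epsilon_n)$ converges to a number $c$.
Then $\chi_n(b_n)$ and $\chi_n(\tilde b_n)$ both converge uniformly to $c$.
By \eqref{eq:ode} and the Arzel\`a--Ascoli theorem, along a further subsequence $(a_n,b_n/\epsilon_n)$ and $(\tilde a_n,\tilde b_n/\epsilon_n)$ converge uniformly to solutions $(a,\beta)$ and $(\tilde a,\tilde\beta)$ of one and the same system
\[
\dot a=i\nabla H_t(a), \qquad \dot\beta=ic\,A_t(a)\beta.
\]
They satisfy $\tilde a(1)=a(1)$ and $\tilde\beta(1)=e^{i\phi}\beta(1)\ne0$.
Thus $\tilde a=a$, and $\beta$ and $\tilde\beta$ are non-zero solutions of the same real linear equation.
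Now $b_n(0)$ is parallel to a chord of $S^1$ whose endpoints both tend to $a(0)$, so $\beta(0)$ is tangent to $S^1$ at $a(0)$.
The same holds for $\tilde\beta(0)$.
Therefore $\tilde\beta$ is a real multiple of $\beta$, which is impossible because $e^{i\phi}$ is not real.
\end{proof}

\noindent
{\bf Polar coordinates and beyond.}
Take a second copy of $\C^2$, with coordinates $w=x+iy$ and $\zeta=\theta+i\eta$.
On it, define
\[
q=1-2\eta-|w|^2, \qquad U=\{q>0\}, \qquad \rho(w,\zeta)=(e^{-i\phi}w,\ \zeta+\phi),
\]
and consider the map
\[
p:U\to\C^2\setminus\Delta, \qquad (a,b)=p(w,\zeta)=\big(e^{i\theta}w,\ ie^{i\theta}\sqrt q\,\big).
\]
It becomes a diffeomorphism once we take $\theta$ modulo $2\pi$.
It preserves $\omega$, because it pulls back the primitive $\frac12\operatorname{Im}(\bar a\,da+\bar b\,db)$ of $\omega$ to $\frac12\operatorname{Im}(\bar w\,dw)+(\frac12-\eta)\,d\theta$, whose derivative is $dx\wedge dy+d\theta\wedge d\eta$.
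Note also that $q\circ\rho=q$ and $p\circ\rho=R\circ p$.
On $U$ we have $q=|b|^2$, and the region $q\le0$ is what we attach in place of $\Delta$.

Call a Hamiltonian $G_t(w,\zeta)$ on all of $\C^2$ {\em tame} if
\begin{itemize}
\item it is $2\pi$-periodic in $\theta$,
\item $G$ and $\nabla G$ are continuous, apart from jumps at finitely many times $t$,
\item $\nabla G$ is bounded, and
\item each trajectory is determined by its value at any one time.
\end{itemize}
By concatenating tame Hamiltonians and reversing time, we see that their time-one maps form a group $\cG$.
If $G$ is tame, then so is $G\circ\rho$, so $\rho^{-1}\cG\rho\subset\cG$.
Let $L=\bR\times\bR\subset\C^2$.

\begin{lem}
\label{lem:extend}
For every $n$ there exist $\Phi^\lambda,\Phi^\mu\in\cG$ such that $\rho\Phi^\lambda(L)\cap\Phi^\mu(L)$ lies in $U$ and is mapped by $p$ into $(R(T^\lambda_n)\cap T^\mu_n)\setminus\Delta$.
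\end{lem}

\begin{proof}
We first bend $L$ so that its part in $U$ lies over $T^\lambda(S^1)$.
Put
\[
h(x)=\sqrt{\max(1-x^2,0)} \quad\text{and}\quad \kappa=\frac{1-\lambda^2}{1+\lambda^2}.
\]
The Hamiltonian $\kappa\int_0^xh$ is tame, and its time-one map is the shear $y\mapsto y+\kappa h(x)$.
It carries $L$ to
\[
L^\lambda=\{(x+i\kappa h(x),\ \theta) : x,\theta\in\bR\}.
\]
A point of $L^\lambda$ with $|x|<1$ lies in $U$ and has $\sqrt q=2\lambda h(x)/(1+\lambda^2)$.
Its image under $p$ satisfies
\[
a+\lambda b=e^{i\theta}(x+ih(x)) \quad\text{and}\quad a-b/\lambda=e^{i\theta}(x-ih(x)),
\]
so it belongs to $T^\lambda(S^1)$.
A point of $L^\lambda$ with $|x|\ge1$ lies outside $U$, and its coordinate $w$ is real and non-zero.

Next we extend the flows.
The Hamiltonian $G_t=H_t(e^{i\theta}w)$ is smooth on all of $\C^2$.
It is tame, since it does not depend on $\eta$ and vanishes for large $|w|$.
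It is invariant under $(w,\zeta)\mapsto(e^{-is}w,\zeta+s)$, which is the Hamiltonian flow of $q/2$.
Hence its flow preserves $q$, and its time-one map $g$ commutes with $\rho$.

The function $\chi_nE^\lambda$ has compact support in $\C^2\setminus\Delta$: on its support $|b|$ is bounded away from $0$ and $\infty$, and one of $a$, $a+\lambda b$, $a-b/\lambda$ lies in the support of $H$.
Extending $(\chi_nE^\lambda)\circ p$ by zero, we therefore obtain a smooth, tame Hamiltonian
\[
G^\lambda=G+(\chi_nE^\lambda)\circ p.
\]
Its flow agrees with that of $G$ on the invariant set $\{q\le0\}$.
Thus it preserves $U$, and there it covers the flow of $K^\lambda_n$, because $G^\lambda=K^\lambda_n\circ p$ on $U$.
Let $g^\lambda$ be its time-one map, and let $\Phi^\lambda\in\cG$ be the shear followed by $g^\lambda$.

A point of $\rho\Phi^\lambda(L)\cap\Phi^\mu(L)$ has the form $\rho g^\lambda(u)=g^\mu(v)$ with $u\in L^\lambda$ and $v\in L^\mu$.
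If it lay outside $U$, then so would $u$ and $v$.
The equation would then read $g(\rho u)=g(v)$, so that $\rho u=v$.
This cannot happen, since $u$ and $v$ would have real, non-zero first coordinates and $e^{-i\phi}$ is not real.
Hence $u,v\in U$, so $p(u)\in T^\lambda(S^1)$ and $p(v)\in T^\mu(S^1)$.
Applying $p$ to the equation gives a point of $R(T^\lambda_n)\cap T^\mu_n$ off $\Delta$.
\end{proof}

\noindent
{\bf A saddle point.}
It remains to show that the intersection in Lemma~\ref{lem:extend} is not empty.
The curve $\gamma$ plays no further role.

\begin{prop*}
For all $\Phi,\Phi'\in\cG$, the sets $\rho\Phi(L)$ and $\Phi'(L)$ intersect.
\end{prop*}

\begin{proof}
Let $G$ be a tame Hamiltonian with time-one map $(\rho^{-1}\Phi'\rho)^{-1}\Phi$, and let $M$ be a bound for $|\nabla G|$.
We need a trajectory of $G$ from $L$ to $\rho^{-1}(L)$.
Writing $D=-i\,d/dt$, this is a solution of
\begin{equation}
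\label{eq:bvp}
Du=\nabla G_t(u), \qquad u(0)\in\bR\times\bR, \qquad u(1)\in e^{i\phi}\bR\times\bR.
\end{equation}
The paths
\[
e_k(t)=(e^{i(\phi+k\pi)t},0) \quad\text{and}\quad f_k(t)=(0,e^{ik\pi t}), \qquad k\in\bZ,
\]
satisfy the boundary conditions.
They form an orthonormal basis of the real Hilbert space $L^2([0,1],\C^2)$, because a function $v : [0,1] \to \C$ extended to $[-1,1]$ by $v(-t)=\overline{v(t)}$ has real Fourier coefficients.
They are eigenvectors of $D$, with eigenvalues $\phi+k\pi$ and $k\pi$.
Apart from the eigenvalue $0$ of $f_0$, these have absolute value at least $\delta=\min(\phi,\pi-\phi)>0$.

For $N\ge1$, let $V$ be the real span of the $e_k$ and $f_k$ with $|k|\le N$, and let $P_N$ be the orthogonal projection onto it.
Split $V=V_-\oplus\bR f_0\oplus V_+$ according to the sign of the eigenvalue, and write $u_\pm$ for the component of $u$ in $V_\pm$.
Consider the $C^1$ function
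\[
F:V\to\bR, \qquad F(u)=\tfrac12\langle Du,u\rangle-\int_0^1G_t(u(t))\,dt, \qquad \nabla F(u)=Du-P_N\nabla G(u).
\]
The integral is $M$-Lipschitz in $u$, and both terms are invariant under translation by $2\pi f_0$.
Consequently $F$ has a finite lower bound $m$ on $\{u_-=0\}$, and $F<m$ on the boundary of a large ball $B\subset V_-$ centered at $0$.
Moreover,
\begin{equation}
\label{eq:coercive}
\|\nabla F(u)\|\ge\delta\,\|u_-+u_+\|-M.
\end{equation}

We claim that $F$ has a critical point.
If not, then \eqref{eq:coercive} and periodicity give a constant $c>0$ with $\|\nabla F\|>c$ everywhere.
A partition of unity then yields a smooth vector field $Y$ on $V$ with $\|Y\|\le1$ and $dF(Y)<-c$.
Let $\sigma_s$ be its flow.
For every $s\ge0$ we have $F<m$ on $\sigma_s(\partial B)$, so the map $B\to V_-$, $u\mapsto(\sigma_su)_-$, has no zero on $\partial B$.
For $s=0$ this map is the inclusion.
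By homotopy invariance of the degree, it has a zero $u\in B$ for every $s\ge0$.
At that point
\[
m\le F(\sigma_su)\le\max_BF-cs,
\]
which is false for large $s$.
This proves the claim.

We thus have a path $u_N\in V$ with $Du_N=P_N\nabla G(u_N)$ for every $N$, and we may assume that its $f_0$-coefficient lies in $[0,2\pi]$.
Then $\|\dot u_N\|\le M$, and $\|u_N\|\le M/\delta+2\pi$ by \eqref{eq:coercive}.
The paths $u_N$ are therefore equicontinuous and uniformly bounded, so a subsequence converges uniformly to a path $u$ that satisfies the boundary conditions.
Along it, $Du_N=P_N\nabla G(u_N)$ converges to $\nabla G(u)$ in $L^2$.
Integrating in $t$ shows that $u$ solves \eqref{eq:bvp}.
\end{proof}

\subsection*{Acknowledgements.}
Several ingredients are borrowed.
The contradiction that ends the proof of Lemma~\ref{lem:cutoff} is a form of the clean intersection property observed in \cite{GLcyclic}.
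Attaching the region $q\le0$ undoes a symplectic cut in the sense of Lerman \cite{lerman}.
The proof of the Proposition follows the Fourier series method of Conley and Zehnder \cite{conleyzehnder}, which Chaperon adapted to Lagrangian intersections \cite{chaperon}, together with the saddle point argument of Rabinowitz \cite{rabinowitz}.
Periodic versions of the peg problem were treated as Lagrangian intersection problems, by means of Floer homology, by Hugelmeyer \cite{hugelmeyer} and Naseri Sadr \cite{naserisadr}.
The latter works in the cotangent bundle of a cylinder, which is our $(w,\zeta)$-space with $\theta$ taken modulo $2\pi$.

\end{document}
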